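\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bangle}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\Index}{index}

\title{On the index of minimal surfaces and variations of the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chodosh and Maximo bounded the Morse index of a complete minimal surface in $\RR^3$ from below in terms of its genus and the multiplicities of its ends. We give a short proof of their estimate, with the same constants, for both two-sided and one-sided surfaces.

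The test functions are variations of the Gauss map. They are smooth on the compactified surface, so no weighted spaces or decay estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected, complete, immersed minimal surface $X:\Sigma\to\RR^3$ of finite total curvature. These are exactly the complete minimal surfaces of finite Morse index; see Fischer-Colbrie \cite{FC} and, for one-sided surfaces, Ros \cite{Ros}. Such a surface has finite genus and finitely many ends, and each end looks from far away like a plane covered a finite number of times. This number is the multiplicity of the end.

For a two-sided surface of genus $g$ with $r$ ends, Ros \cite{Ros} used harmonic $1$-forms to show that $\Index(\Sigma)\geq \frac23 g$, and Chodosh--Maximo \cite{CM16} obtained $\Index(\Sigma)\geq\frac23(g+r)-1$. In a second paper they found the following stronger estimates, which this note reproves.

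\begin{theo}[{\cite[Theorem 1.1]{CM23}}]\label{theo:main}
If $\Sigma$ is two-sided and has genus $g$, and its ends have multiplicities $d_1,\dots,d_r$, then
\[
\Index(\Sigma)\geq\frac13\left(2g+2\sum_{j=1}^r(d_j+1)-5\right).
\]
\end{theo}

\begin{theo}[{\cite[Theorem 1.3]{CM23}}]\label{theo:nonor}
If $\Sigma$ is one-sided, its ends have multiplicities $d_1,\dots,d_r$, and its two-sided double cover has genus $g$, then
\[
\Index(\Sigma)\geq\frac13\left(g+2\sum_{j=1}^r(d_j+1)-4\right).
\]
\end{theo}

The proof in \cite{CM23} tests the second variation with harmonic $1$-forms that need not decay along the ends. To do so it introduces a logarithmically weighted $L^2$-space, constructs eigenfunctions in that space, and controls several error terms using the asymptotics of the ends. It also quotes a formula and a rigidity statement from \cite[Lemma 1]{Ros}. Weighted eigenfunctions appear again in the generalization by Maximo--Vargas Pallete \cite{MVP}. For a free boundary analogue, Batista--Martins \cite{BM} recently avoided them by fixing a compactly supported negative subspace. Their argument still uses harmonic forms, the Bochner formula, the growth of the metric along the ends, and a limit over cutoffs.

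Here the estimate is proved on a closed surface. The input from minimal surface theory is Osserman's compactification and the Jorge--Meeks formula. Beyond these we use only Riemann's inequality and the spectral theorem. A one-line computation on the round sphere takes the place of both the Bochner formula and Ros's lemma.

\subsection{Outline of the method}

Write the Gauss map as $N=\nu\circ G$, where $\nu$ is the inverse of stereographic projection and $G$ is a meromorphic function of degree $d$ on the compactified surface. If $f$ is meromorphic with poles no worse than those of $G^2$, then
\[
Y_f=\frac{d}{dt}\Big|_{t=0}\nu(G+tf)
\]
is a smooth $\RR^3$-valued function on the compactification. The Jacobi operator $L$ sends $Y_f$ to a multiple of $N$, so the second variations of the three components of $Y_f$ add up to zero. Hence $LY_f=0$ as soon as these components are orthogonal to the negative eigenfunctions, which costs at most $3\Index(\Sigma)$ linear conditions. Three more conditions, imposed at a single point, then force $f=0$. Since the functions $f$ form a space of real dimension at least $2(2d+1-g)$, we get
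\[
3\Index(\Sigma)+3\geq 2(2d+1-g).
\]
The ends enter only now, when the Jorge--Meeks formula is substituted for $d$.

\begin{exam}
For the catenoid, the compactification is the Riemann sphere and $G(z)=z$. The functions $f$ are the polynomials of degree at most two, and the $Y_f$ are the conformal vector fields of $\Sph^2$. The inequality reads $3\Index(\Sigma)+3\geq6$, and it is an equality.
\end{exam}

Several of these ideas come from earlier work. The use of $\RR^3$-valued test functions with vanishing total second variation, and the resulting dimension count, are due to Ros \cite{Ros}. In fact the $Y_f$ are the test functions of \cite{CM23} in different notation (see Remark \ref{rema:forms}). Computing the index on the compactification goes back to Fischer-Colbrie \cite{FC} and was developed by Montiel--Ros \cite{MR}. It is classical that holomorphic variations of a holomorphic map are null for the second variation of energy (see \cite{Ura}), and Karpukhin \cite{Kar} compared that second variation with the scalar operator, component by component. Our contribution is to read the test functions of \cite{CM23} as variations of $G$, which removes the analysis at infinity and makes the remaining steps elementary.

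\subsection{Organization}

Section \ref{sec:defi} recalls the classical background. Section \ref{sec:var} constructs the fields $Y_f$ and establishes their properties. Theorems \ref{theo:main} and \ref{theo:nonor} are proved in Sections \ref{sec:main} and \ref{sec:nonor}.

\section{Finite total curvature immersions}\label{sec:defi}

Let $\nu:\CC\cup\{\infty\}\to\Sph^2\subset\RR^3$ be the conformal diffeomorphism
\[
\nu(w)=\frac{(2\re w,\,2\imag w,\,|w|^2-1)}{1+|w|^2}.
\]

\subsection{Two-sided immersions}\label{subsec:two}

Suppose that $\Sigma$ has a unit normal $N$. By Osserman's theorem \cite{Oss}, $\Sigma$ is conformally a closed Riemann surface $M$ of genus $g$ with one point removed for each end, and $N=\nu\circ G$ for a meromorphic function $G$ on $M$. The Jorge--Meeks formula \cite{JM} says that the degree $d$ of $G$ satisfies\footnote{This is the Gauss--Bonnet theorem: the total curvature is $-4\pi d$, and the $j$-th end contributes the boundary term $2\pi d_j$.}
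\begin{equation}\label{eq:jm}
2d=2g-2+\sum_{j=1}^r(d_j+1).
\end{equation}

The index of $\Sigma$ is the largest dimension of a subspace of $C^\infty_c(\Sigma)$ on which the second variation of area
\[
Q(u,u)=\int|\nabla u|^2-|\nabla N|^2u^2
\]
is negative definite. This integral does not change under a conformal change of metric. We therefore fix a smooth conformal metric on $M$ and use it from now on. Then $Q$ is defined on all of $C^\infty(M)$, where
\[
Q(u,u)=\int_M u\,Lu,\qquad L=-\Delta-|\nabla N|^2 .
\]
Let $W\subset C^\infty(M)$ be the finite-dimensional span of the eigenfunctions of $L$ with negative eigenvalue. Expanding in eigenfunctions shows that
\begin{equation}\label{eq:spec}
\text{if $u\perp W$ in $L^2(M)$, then $Q(u,u)\geq0$, with equality only if $Lu=0$.}
\end{equation}

\subsection{One-sided immersions}\label{subsec:one}

If $\Sigma$ is one-sided, the symbols $M,g,N,G,d,Q,L,W$ refer to its two-sided double cover $\widehat\Sigma$. The deck transformation $\tau$ satisfies $N\circ\tau=-N$, that is,
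\begin{equation}\label{eq:tau}
G\circ\tau=-1/\overline G.
\end{equation}
Call $u$ odd if $u\circ\tau=-u$. The index of $\Sigma$ is the largest dimension of a space of odd functions in $C_c^\infty(\widehat\Sigma)$ on which $Q$ is negative definite.

By \eqref{eq:tau}, $G$ is not constant and $\tau$ is antiholomorphic. It extends across the punctures to an antiholomorphic involution of $M$, which still satisfies \eqref{eq:tau} and so has no fixed point. Each end of $\Sigma$ thus lifts to two ends of the same multiplicity, and the Jorge--Meeks formula for $\widehat\Sigma$ reads
\begin{equation}\label{eq:jmnon}
2d=2g-2+2\sum_{j=1}^r(d_j+1).
\end{equation}
We choose the metric on $M$ to be $\tau$-invariant. Then $L$ commutes with $u\mapsto u\circ\tau$, so $W=W^+\oplus W^-$ splits into even and odd parts.

\subsection{The log-cutoff function}

The next lemma is the easy half of an observation of Fischer-Colbrie \cite{FC}.

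\begin{lemm}\label{lemm:cutoff}
We have $\Index(\Sigma)\geq\dim W$ if $\Sigma$ is two-sided, and $\Index(\Sigma)\geq\dim W^-$ if $\Sigma$ is one-sided.
\end{lemm}

\begin{proof}
Take disjoint coordinate disks $\{|z|<1\}$ centered at the punctures, and a smooth function $\xi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_n=\xi(-\frac1n\log|z|)$ in these disks and $\chi_n=1$ elsewhere. Each $\chi_n$ vanishes near the punctures, $\chi_n\to1$ almost everywhere, and $\int_M|\nabla\chi_n|^2=O(1/n)$. Hence $\chi_nu\to u$ in $W^{1,2}(M)$ for every $u\in C^\infty(M)$. Since $Q$ is negative definite on the finite-dimensional space $W$, so is $u\mapsto Q(\chi_nu,\chi_nu)$ for large $n$. This gives the first claim. For the second, use $W^-$ and the even cutoffs $\frac12(\chi_n+\chi_n\circ\tau)$.
\end{proof}

\section{Variations of the Gauss map}\label{sec:var}

Assume that $G$ is not constant, and let $P$ be its divisor of poles. Set
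\[
H=\left\{f\text{ meromorphic on }M:\ \frac{|f|}{1+|G|^2}\text{ is bounded}\right\}.
\]
These are the functions whose poles are bounded by the divisor $2P$, of degree $2d$. Riemann's inequality \cite[\S III.4]{FK} states that the meromorphic functions with poles bounded by a divisor $D$ form a space of complex dimension at least $\deg D+1-g$. Thus
\begin{equation}\label{eq:riemann}
\dim_\CC H\geq 2d+1-g.
\end{equation}
Writing subscripts $w,\bar w$ for the complex derivatives $\partial_w,\partial_{\bar w}$, we define
\[
Y_f=2\re\big(f\,\nu_w(G)\big),\qquad f\in H,
\]
away from the poles of $G$. The map $f\mapsto Y_f$ is $\RR$-linear, and $\bangle{Y_f,N}=0$ because $|\nu|=1$.

\begin{lemm}\label{lemm:smooth}
Each $Y_f$ extends to a smooth map $M\to\RR^3$.
\end{lemm}

\begin{proof}
Where $G$ is finite, $f$ is holomorphic and there is nothing to prove. The map $\tilde\nu(\zeta)=\nu(1/\zeta)$ is smooth across $\zeta=0$, and the chain rule gives
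\[
Y_f=-2\re\big(fG^{-2}\,\tilde\nu_\zeta(1/G)\big).
\]
Both $fG^{-2}$ and $1/G$ are holomorphic near a pole of $G$.
\end{proof}

Outside the finitely many poles and critical points of $G$, we may use $w=G$ as a local coordinate on $M$. Fix one point $p$ where this is so, and consider the three real linear conditions
\begin{equation}\label{eq:three}
\re f(p)=\imag f(p)=\imag f_w(p)=0.
\end{equation}
We let $L$ act on $\RR^3$-valued maps componentwise.

\begin{lemm}\label{lemm:key}
Let $f\in H$.
\begin{enumerate}
\item We have $\bangle{Y_f,LY_f}=0$ on $M$.
\item If $LY_f\equiv0$ and $f$ satisfies \eqref{eq:three}, then $f=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $\rho=2(1+|w|^2)^{-2}$, so that $\nu$ pulls back the round metric to $2\rho|dw|^2$. The equation $\Delta_{\Sph^2}\nu=-2\nu$ for the position vector of the unit sphere then reads $\nu_{w\bar w}=-\rho\nu$. In the coordinate $w=G$, write the metric of $M$ as $\lambda|dw|^2$. We have $N=\nu(w)$ and $|\nabla N|^2=4\rho/\lambda$, so
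\[
L=-\frac4\lambda\,(\partial_w\partial_{\bar w}+\rho).
\]
Since $f$ is holomorphic,
\[
(\partial_w\partial_{\bar w}+\rho)(f\nu_w)=\partial_w(-\rho f\nu)+\rho f\nu_w=-(\rho f)_w\,\nu .
\]
Taking real parts, we find
\begin{equation}\label{eq:key}
LY_f=\frac8\lambda\re\big((\rho f)_w\big)\,N.
\end{equation}
As $\bangle{Y_f,N}=0$, this proves (1) outside a finite set, and hence everywhere by continuity.

For (2), suppose that $f\neq0$ satisfies \eqref{eq:three}, and let $w_0=G(p)$. Near $p$ we have $f=c(w-w_0)^m+O(|w-w_0|^{m+1})$, where $m\geq1$, $c\neq0$, and $c$ is real if $m=1$. Therefore
\[
\re\big((\rho f)_w\big)=m\rho(w_0)\re\big(c(w-w_0)^{m-1}\big)+O(|w-w_0|^m).
\]
The first term on the right is homogeneous of degree $m-1$ in $w-w_0$ and is not identically zero. So $LY_f\not\equiv0$, by \eqref{eq:key}.
\end{proof}

\begin{rema}\label{rema:forms}
The following comparison is not used in the proofs. Write the Weierstrass representation as $dX=\frac12\re\big((1-G^2,\,i(1+G^2),\,2G)\,\eta\big)$. A direct computation gives $\bangle{Y_f,dX}=\re(f\eta)$, so $Y_f$ is the vector field on $\Sigma$ dual, in the induced metric, to the harmonic form $\re(f\eta)$. The forms $f\eta$ with $f\in H$ are the holomorphic forms on $\Sigma$ with a pole of order at most $d_j+1$ at the $j$-th end, which are the ones used in \cite{CM23}. Under this correspondence, Lemma \ref{lemm:key} plays the role of \cite[Lemma 1]{Ros}.
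\end{rema}

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

Both theorems follow by counting the conditions in the next statement.

\begin{prop}\label{prop:inj}
Assume that $G$ is not constant. If $f\in H$ satisfies \eqref{eq:three} and the three components of $Y_f$ are $L^2(M)$-orthogonal to $W$, then $f=0$.
\end{prop}

\begin{proof}
The components $u_1,u_2,u_3$ of $Y_f$ are smooth on $M$ by Lemma \ref{lemm:smooth}, and Lemma \ref{lemm:key}(1) gives
\[
\sum_{i=1}^3Q(u_i,u_i)=\int_M\bangle{Y_f,LY_f}=0.
\]
By \eqref{eq:spec} every summand is non-negative, so every summand vanishes and $Lu_i=0$ for each $i$. Lemma \ref{lemm:key}(2) now gives $f=0$.
\end{proof}

Let $\Sigma$ be two-sided. If $G$ is constant, then $\Sigma$ is a plane and the asserted lower bound is $-\frac13$. Otherwise, Proposition \ref{prop:inj} exhibits $3\dim W+3$ real linear equations on $H$ whose only solution is zero. Combining this with Lemma \ref{lemm:cutoff}, \eqref{eq:riemann} and \eqref{eq:jm}, we obtain
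\[
3\Index(\Sigma)+3\geq\dim_\RR H\geq2(2d+1-g)=2g-2+2\sum_{j=1}^r(d_j+1).
\]
This is Theorem \ref{theo:main}. \qed

\section{Proof of Theorem \ref{theo:nonor}}\label{sec:nonor}

Let $\Sigma$ be one-sided, with the notation of Section \ref{subsec:one}. For $f\in H$, consider the meromorphic function
\[
f^*=G^2\,\overline{f\circ\tau}.
\]
By \eqref{eq:tau}, we have $f^{**}=f$, and $|f|\leq C(1+|G|^2)$ implies $|f^*|\leq C|G|^2(1+|G|^{-2})=C(1+|G|^2)$. So $f\mapsto f^*$ is a conjugate-linear involution of $H$. Its fixed space $E$ satisfies $H=E\oplus iE$, whence $\dim_\RR E=\dim_\CC H$.

Differentiating the identity $\nu(-1/\bar w)=-\nu(w)$ with respect to $\bar w$ gives $\nu_w(-1/\bar w)=-\bar w^2\,\overline{\nu_w(w)}$. Together with \eqref{eq:tau}, this yields
\[
Y_f\circ\tau=-2\re\Big((f\circ\tau)\,\overline{G^2\,\nu_w(G)}\Big)=-Y_{f^*}.
\]
For $f\in E$, the components of $Y_f$ are therefore odd, and so automatically orthogonal to $W^+$. On $E$, the hypotheses of Proposition \ref{prop:inj} thus amount to $3\dim W^-+3$ real linear equations. By Lemma \ref{lemm:cutoff}, \eqref{eq:riemann} and \eqref{eq:jmnon},
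\[
3\Index(\Sigma)+3\geq\dim_\RR E\geq2d+1-g=g-1+2\sum_{j=1}^r(d_j+1).
\]
This is Theorem \ref{theo:nonor}. \qed

\end{document}
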